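\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\sHom}{{\mathcal H}om}
\newcommand{\sExt}{{\mathcal E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\chr}{char}

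\begin{document}

\title{Liaison Classes of Self-Linked Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A curve in $\PP^3$ is self-linked if it is its own residual in a complete
intersection. We show, in every characteristic, that a liaison class
contains a self-linked curve if and only if its Rao module carries a
perfect skew-symmetric pairing. The class then contains smooth connected
curves along which a nodal surface touches another surface. This is deduced
from a criterion for subschemes of codimension two in $\PP^n$.
\end{abstract}

\maketitle

\section{Introduction}

When two surfaces in $\PP^3$ are simply tangent along the whole of their
intersection, the curve of contact is linked to itself. After complete
intersections, self-linked curves are the simplest set-theoretic complete
intersections, and one would like to know which liaison classes contain
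them. The arithmetically Cohen-Macaulay case is governed by symmetric
matrices \cite{Cat,KU}. The general case was taken up by Rao \cite{R3}.
A link replaces the Rao module $M_C=H^1_*(\cI_C)$ by a shift of its dual, so
the module of a self-linked curve is self-dual, but Rao found a further
obstruction in characteristic different from two. The characteristic does
matter: Migliore showed that double lines of negative genus are self-linked
only in characteristic two \cite{M1}. In characteristic zero, a smooth
subcanonical self-linked curve is a complete intersection \cite{BE,FKL}.
Examples with nonzero Rao module have been obtained from symmetric maps of
vector bundles and from liaison addition (see \cite{R3,CC,Sch,M2}), but to
our knowledge no necessary and sufficient condition on the class was known.

We prove that the condition is the existence of a perfect skew-symmetric
pairing on the Rao module. Dualities of this kind appear in Walter's work on
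Pfaffian subschemes \cite{W} and in that of Casnati and Catanese on even
sets of nodes \cite{CC}, where one starts from the geometry and finds a
symmetric or skew-symmetric resolution. The main point here is the passage
in the other direction, from an abstract module to a smooth curve. For this
we use the description of self-dual sheaves by pairs of Lagrangian
subbundles, an idea due to Eisenbud, Popescu and Walter \cite{EPW}.

In section 2 we work in codimension two in $\PP^n$, where an even liaison
class is represented by a vector bundle $\cN$. A self-link presents $\cN$,
up to stable equivalence, as the quotient of a split symplectic bundle by a
Lagrangian subbundle (\ref{necessary}). Conversely, after enlarging such a
symplectic bundle, we put a second Lagrangian subbundle in general position
(\ref{general}) and find self-linked subschemes on the hypersurface where
the two meet (\ref{construct}). This gives a cohomological criterion for the
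class to contain a self-linked subscheme, and shows that it then contains an
integral one, which is smooth if $n\leq 4$ (Theorem \ref{main}).

In section 3 we express the criterion for space curves in terms of the Rao
module (Theorem \ref{curves}). In characteristic different from two, it can
be read off from the indecomposable summands of the module
(\ref{summands}). The final examples treat Buchsbaum modules, cyclic
modules and modules concentrated in two consecutive degrees.

\section{Self-linked subschemes}

Let $k$ be an algebraically closed field of any characteristic, let
$n\geq 3$, and let $R$ be the homogeneous coordinate ring of $\PP^n$. We
write $\cO=\cO_{\PP^n}$ and $H^i_*(\cF)=\bigoplus_j H^i(\cF(j))$. A vector
bundle is {\it split} if it is a direct sum of line bundles. By Horrocks'
theorem \cite{Hor}, $\cF$ is split if and only if $H^i_*(\cF)=0$ for
$0<i<n$.

A {\it subscheme} $X\subset\PP^n$ will always be closed, nonempty and
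locally Cohen-Macaulay of pure codimension two. Its homogeneous ideal is
$I_X$, and $\cI_{X,S}$ is its ideal sheaf in a hypersurface $S$ containing
it. Two forms $F,G\in I_X$ without common factor {\it link} $X$ to $Y$ if
$(F,G):I_X=I_Y$. Both sides are saturated, so this can be checked on ideal
sheaves. If $Y=X$, then $X$ is {\it self-linked}. A chain of links ending
at a self-linked subscheme can be lengthened by one step. Hence the liaison
class of $X$ contains a self-linked subscheme if and only if its even
liaison class does.

An {\it $\cN$-type resolution} of $X$ is an exact sequence
$$
0\to\cD\to\cN\to\cI_X(h)\to 0
$$
in which $\cD$ is split and $\cN$ is a vector bundle with
$H^{n-1}_*(\cN)=0$. It gives $H^i_*(\cN)\cong H^i_*(\cI_X(h))$ for
$1\leq i\leq n-2$. Two bundles are {\it stably equivalent} if they become
isomorphic after twisting and adding split bundles. We use Rao's theorem
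\cite{R1,R2} (see also \cite{M2}): every subscheme has an $\cN$-type
resolution, and $X\mapsto\cN$ is a bijection from even liaison classes to
stable equivalence classes of bundles with $H^{n-1}_*(\cN)=0$.

\begin{defn}\label{trace}
Let $\cN$ be a vector bundle with $H^{n-1}_*(\cN)=0$. A {\it trace} on
$\cN$ is a linear form $\lambda:H^{n-1}((S^2\cN)(e))\to k$, for some integer
$e$, such that the pairings
$$
H^i(\cN(j))\times H^{n-1-i}(\cN(e-j))\to k,\qquad
(a,b)\mapsto\lambda(a\cdot b)
$$
are perfect for $1\leq i\leq n-2$ and all $j$. Here $a\cdot b$ is the cup
product followed by the quotient map $\cN\otimes\cN\to S^2\cN$.
\end{defn}

If $\cB$ is split, then $\cN$ and $\cN\oplus\cB$ have the same intermediate
cohomology, and $S^2\cN$ is a direct summand of $S^2(\cN\oplus\cB)$. Thus
the existence of a trace depends only on the stable equivalence class of
$\cN$.

A {\it symplectic bundle} is a vector bundle $\cV$ with an alternating form
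$\omega:\cV\times\cV\to\cO(c)$ which induces an isomorphism
$\cV\cong\cV^*(c)$. A subbundle $\Lambda\subset\cV$ is {\it Lagrangian} if
it is isotropic of half the rank. In this case $\omega$ identifies $\Lambda$
with $(\cV/\Lambda)^*(c)$. For any bundle $\cB$ we write $\HH_c(\cB)$ for
the symplectic bundle $\cB^*(c)\oplus\cB$ with the form
$$
((\phi,u),(\phi',u'))\mapsto\phi(u')-\phi'(u).
$$

\begin{lemma}\label{extension}
A vector bundle $\cN$ with $H^{n-1}_*(\cN)=0$ has a trace if and only if it
is the quotient of a split symplectic bundle by a Lagrangian subbundle.
\end{lemma}

\begin{proof}
A symplectic bundle with a Lagrangian subbundle and quotient $\cN$ gives an
extension
\begin{equation}\label{ext}
0\to\cN^*(c)\to\cV\to\cN\to 0.
\end{equation}
On an affine open set where $\cN$ is free, choose a splitting $s$. If
$\theta:\cN\to\cN^*(c)$ corresponds to the bilinear form $b$, then
$$
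\omega((s+\theta)x,(s+\theta)y)=\omega(sx,sy)+b(x,y)-b(y,x).
$$
Every alternating form on a free module can be written as $b(y,x)-b(x,y)$.
Therefore isotropic splittings exist locally, and they form a torsor under
the sheaf $(S^2\cN)^*(c)$ of symmetric bilinear forms. It follows that the
class of (\ref{ext}) comes from $H^1((S^2\cN)^*(c))$. Conversely, a cocycle
of symmetric forms glues local copies of $\HH_c(\cN)$ to a symplectic bundle
$\cV$ as in (\ref{ext}), in which $\cN^*(c)$ is Lagrangian.

By Serre duality, an element of $H^1((S^2\cN)^*(c))$ is a linear form
$\lambda$ on $H^{n-1}((S^2\cN)(e))$, where $e=-c-n-1$. The connecting map
$$
H^i(\cN(j))\to H^{i+1}(\cN^*(c+j))\cong H^{n-1-i}(\cN(e-j))^*
$$
is cup product with the extension class, so up to sign it sends $a$ to
$\lambda(a\cdot -)$. Since $H^{n-1}_*(\cN)=0$ and, dually,
$H^1_*(\cN^*)=0$, the intermediate cohomology of $\cV$ vanishes exactly when
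these maps are bijective for $1\leq i\leq n-2$ and all $j$. By Horrocks'
theorem, $\cV$ is split if and only if $\lambda$ is a trace.
\end{proof}

\begin{lemma}\label{lift}
Let $X$ be a subscheme of a hypersurface $S$ of degree $f$, and let
$$
0\to\cD\to\cN\to\cI_{X,S}(h)\to 0
$$
be exact, with $\cD$ split and $\cN$ a bundle satisfying
$H^{n-1}_*(\cN)=0$. Then $X$ has an $\cN$-type resolution
$$
0\to\cD\to\cN\oplus\cO(h-f)\to\cI_X(h)\to 0.
$$
\end{lemma}

\begin{proof}
The kernel of $\cI_X(h)\to\cI_{X,S}(h)$ is $\cO(h-f)$. As
$H^1_*(\cN^*)=0$, the given map lifts to $\cN\to\cI_X(h)$. Together with the
equation of $S$, the lift defines a surjection from $\cN\oplus\cO(h-f)$,
whose kernel projects isomorphically onto $\cD$.
\end{proof}

\begin{prop}\label{necessary}
If $X$ is self-linked, then the bundle in an $\cN$-type resolution of $X$
has a trace.
\end{prop}

\begin{proof}
Let $(F,G):I_X=I_X$, where $F$ and $G$ have degrees $f$ and $g$. Let $S$ be
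the hypersurface $F=0$ and put $c=-f-g$. Homogeneous generators
$P_1,\dots,P_r$ of $I_X$ give an exact sequence
$$
0\to\cE\to\cB\stackrel{p}{\to}\cI_{X,S}\to 0,\qquad
\cB=\bigoplus\cO(-\deg P_i).
$$
Since $X$ is locally Cohen-Macaulay, $\cI_{X,S}$ has depth $n-1$ at the
closed points of $S$, so $\cE$ is locally free of rank $r$. Moreover
$H^1_*(\cE)=0$, because $p$ is surjective on $H^0_*$.

We have $I_X^2\subset(F,G)$, so there are forms $Q_{ij}=Q_{ji}$ with
$P_iP_j\equiv GQ_{ij}$ modulo $F$. They define a symmetric bilinear form
$Q:\cB\times\cB\to\cO(-g)$ such that
\begin{equation}\label{product}
p(u)\,p(v)=G\,Q(u,v)\quad\text{in }\cO_S.
\end{equation}
Now $G$ is a nonzerodivisor on $\cO_S$, hence $Q(u,v)$ is divisible by $F$
whenever $u$ is a local section of $\cE$. Define $\psi:\cE\to\cB^*(c)$ by
$\psi(u)(v)=Q(u,v)/F$, and let
$$
\iota:\cE\to\HH_c(\cB),\qquad \iota(u)=(\psi(u),u).
$$
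The image of $\iota$ is isotropic because $Q$ is symmetric.

We claim that the dual of $\iota$ is surjective. This is a local question,
so we trivialize $\cO(1)$. Let $\mu$ be a linear form on $\cE$. Since
$F\cB\subset\cE$, the rule $\tilde\mu(w)=\mu(Fw)$ defines a linear form on
$\cB$. It restricts to $F\mu$ on $\cE$, and therefore induces a map
$\phi:\cI_{X,S}\to\cO_S$. For every $b\in\cI_{X,S}$ we have
$b\,\phi(G)=G\,\phi(b)$, so
$$
\phi(G)\in(G\cO_S:\cI_{X,S})=\cI_{X,S}.
$$
Write $\phi(G)=p(v)$. By (\ref{product}),
$G\,\phi(p(w))=p(w)p(v)=G\,Q(w,v)$ in $\cO_S$ for all $w\in\cB$. Hence
$\tilde\mu(w)=Q(w,v)+F\nu(w)$ for some linear form $\nu$ on $\cB$.
Restricting to $\cE$ and dividing by $F$, we find
$\mu(u)=\psi(u)(v)+\nu(u)$, which proves the claim.

Thus $\iota(\cE)$ is a Lagrangian subbundle of the split bundle
$\HH_c(\cB)$. The quotient $\cN\cong\cE^*(c)$ satisfies
$H^{n-1}_*(\cN)=0$ by Serre duality, and it has a trace by Lemma
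\ref{extension}. The summand $\cB^*(c)$ injects into $\cN$ with cokernel
$\cB/\cE\cong\cI_{X,S}$. By Lemma \ref{lift} and Rao's theorem, $\cN$ is
stably equivalent to the bundle in any $\cN$-type resolution of $X$.
\end{proof}

To reverse this construction we need a self-dual sheaf on a hypersurface
with mild singularities.

\begin{prop}\label{general}
Let $\cV$ be a split symplectic bundle whose form has values in $\cO(c)$,
let $\Lambda\subset\cV$ be Lagrangian, and put $\cN=\cV/\Lambda$. Then there
is an exact sequence
\begin{equation}\label{resolution}
0\to\cD\stackrel{\varphi}{\to}\cN\oplus\cA'\to\cL\to 0
\end{equation}
with $\cD$ and $\cA'$ split and $\cL\neq 0$, such that
\begin{enumerate}
\item near any closed point $x$, with $j=\dim_k\cL\otimes k(x)$, the sheaf
$\cL$ is the cokernel of a symmetric $j\times j$ matrix whose entries on and
above the diagonal form part of a regular system of parameters at $x$;
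\item $\cL\cong\sExt^1(\cL,\cO(c))$.
\end{enumerate}
\end{prop}

\begin{proof}
We first write $\cV=\cP\oplus\cP'$ with $\cP$ and $\cP'$ split and
Lagrangian. Let $s:\cO(d)\to\cV$ be the inclusion of a summand. A retraction
of $s$ has the form $\omega(-,s')$ for some $s':\cO(c-d)\to\cV$, and then
$\omega(s,s')=1$. So $\cV$ is the orthogonal sum of the plane spanned by the
isotropic line bundles $s$ and $s'$ and of a symplectic bundle of smaller
rank. The latter is split by Horrocks' theorem, and the decomposition
follows by induction.

Choose $a$ with $2a+c\geq 1$ and a surjection
$B:\cA=\cO(-a)^m\to\cP'$. By adding summands on which $B$ vanishes, we may
take $m$ as large as we wish. Put $\cA'=\cA^*(c)$ and define
$\beta:\cP\to\cA'$ by $\beta(u)(v)=\omega(u,Bv)$. This map is injective on
every fibre, since $B$ is surjective and $\omega$ pairs $\cP$ perfectly with
$\cP'$. The map
$$
q:\cP\oplus\cA\to\cN,\qquad q(u,v)=u+Bv\bmod\Lambda
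$$
is surjective, so its kernel $\cG$ is a bundle of rank $m$. The rule
$(u,v)\mapsto(\beta u,v)$ embeds $\cG$ as a subbundle of
$\cH=\HH_c(\cA)$. It is Lagrangian, because for sections $(u,v)$ and
$(u',v')$ of $\cG$ we have
$$
\beta(u)(v')-\beta(u')(v)=\omega(u+Bv,u'+Bv')=0.
$$

Let $T:\cA\to\cA'$ be a symmetric matrix of forms of degree $2a+c$. Its
graph $\Gamma_T$ is a second Lagrangian subbundle of $\cH$, and we set
$$
\cL=\cH/(\cG+\Gamma_T).
$$
This is the cokernel of the map $\cG\to\cA'$ given by
$(u,v)\mapsto\beta u-Tv$. By the snake lemma it is also the cokernel of
$$
\varphi:\cD=\cP\oplus\cA\to\cN\oplus\cA',\qquad
\varphi(u,v)=(q(u,v),\beta u-Tv).
$$

We show that (1) holds for general $T$. Taking graphs identifies the total
space $\mathbb S$ of $(S^2\cA)^*(c)$ with an open subset of the bundle of
Lagrangian subspaces of $\cH$. Let $\Gamma\in\mathbb S$ lie over $x$. The
Lagrangian Grassmannian is irreducible, so some Lagrangian subspace of the
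fibre $\cH(x)$ is transverse to both $\Gamma$ and $\cG(x)$. By the first
paragraph of the proof of Lemma \ref{extension}, it extends to a Lagrangian
complement of $\cG$ over a neighborhood $U$ of $x$. The Lagrangian subspaces
transverse to this complement are the graphs of symmetric maps
$\cG\to\cG^*(c)$. After shrinking $U$, a neighborhood of $\Gamma$ is thus
identified with an open subset of
$$
U\times\{\text{symmetric } m\times m \text{ matrices}\},
$$
and the quotient of $\cH$ by the sum of $\cG$ and the universal Lagrangian
becomes the cokernel of the generic symmetric matrix.

A symmetric matrix of corank $j$ is congruent to the sum of an invertible
block and a zero block. Near such a matrix, the cokernel is presented by the
Schur complement of the invertible block. This is a symmetric $j\times j$
matrix whose $r_j=\binom{j+1}{2}$ independent entries are part of a system
of local coordinates on the space of symmetric matrices. Consequently the
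locus $Z_j\subset\mathbb S$ where $\dim\Gamma\cap\cG(x)=j$ is smooth over
$\PP^n$ of codimension $r_j$, and (1) holds if the section $T$ is transverse
to every $Z_j$ with $j\geq 1$.

As $2a+c\geq 1$, the value and the first derivatives of $T$ at a given point
$x$ can be prescribed arbitrarily. The condition $T(x)\in Z_j$ has
codimension $r_j$. If $r_j\leq n$, failure of transversality then means that
an arbitrary linear map $k^n\to k^{r_j}$ is not surjective, a condition of
codimension $n-r_j+1$. In all cases, the matrices $T$ which fail to be
transverse to $Z_j$ at $x$ form a set of codimension at least $n+1$. Letting
$x$ vary in $\PP^n$, we see that a general $T$ satisfies (1).

In particular $\cL$ is a torsion sheaf. The source and target of $\varphi$
have the same rank, so $\varphi$ is injective. Its determinant has degree
$m(2a+c)+c_1(\cN)-c_1(\cP)$, which is positive for large $m$, so
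$\cL\neq 0$. Finally, $\cL$ is the cokernel of the injection
$\cG\to\cH/\Gamma_T\cong\Gamma_T^*(c)$. Applying $\sHom(-,\cO(c))$ gives, up
to sign, the map $\Gamma_T\to\cG^*(c)\cong\cH/\cG$, whose cokernel is again
$\cL$. This proves (2).
\end{proof}

\begin{prop}\label{construct}
Let $\cN$ be a bundle with $H^{n-1}_*(\cN)=0$ which has a trace. Then there
is a normal integral hypersurface $S$ which contains, for every $h\gg 0$, a
subscheme $Y$ such that
\begin{enumerate}
\item the Weil divisor $2Y$ is cut out on $S$ by a hypersurface, which
together with $S$ links $Y$ to itself;
\item $Y$ has an $\cN$-type resolution
$0\to\cD\to\cN\oplus\cB\to\cI_Y(h)\to 0$ with $\cB$ split;
\item $Y$ is normal and integral, and its singular locus has dimension at
most $n-5$.
\end{enumerate}
If $n=3$, the only singularities of $S$ are ordinary nodes.
\end{prop}

\begin{proof}
By Lemma \ref{extension} we can apply Proposition \ref{general}. Let $S$ be
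the hypersurface $\det\varphi=0$, let $f$ be its degree, and let $S_j$ be
the set where the fibre of $\cL$ has dimension $j$. Near a point of $S_j$,
the equation of $S$ is the determinant of the matrix in \ref{general}(1).
Thus each $S_j$ is empty or smooth of codimension $\binom{j+1}{2}$ in
$\PP^n$, the hypersurface $S$ is smooth along $S_1$, and along $S_2$ it has
local equation $xz-y^2$ for suitable regular parameters $x,y,z$. In
particular $S$ is nodal if $n=3$. In general $S$ is normal by Serre's
criterion, and it is integral because it is connected.

The sheaf $\cL$ is a maximal Cohen-Macaulay $\cO_S$-module by
(\ref{resolution}), and it is invertible on $S_1$. It is therefore reflexive
of rank one on $S$. Since $\sExt^1(\cL,\cO)\cong\sHom(\cL,\cO_S(f))$,
property \ref{general}(2) reads
\begin{equation}\label{selfdual}
\sHom(\cL,\cO_S)\cong\cL(-c-f).
\end{equation}
Put $l=h-c-f$, and let $Y$ be the Weil divisor of a general section $s$ of
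$\cL(l)$. By (\ref{selfdual}), $\cI_{Y,S}\cong\cL(-h)$ and
$\cO_S(2Y)\cong\cO_S(l+h)$. Hence $Y$ is nonempty and locally
Cohen-Macaulay, and (2) follows from Lemma \ref{lift}. Every section of
$\cO_S(l+h)$ lifts to $\PP^n$, so $2Y$ is the divisor of a form $G$. On the
normal variety $S$, a function multiplies $\cI_{Y,S}=\cO_S(-Y)$ into
$\cO_S(-2Y)$ exactly when it lies in $\cO_S(-Y)$. This proves (1).

For (3), take $h$ so large that $\cL(l-1)$ is generated by global sections.
The sections of $\cL(l)$ then generate the first order jets at every point
of $S_1$, so $Y\cap S_1$ is smooth by Bertini's theorem. The restriction of
$\cL(l)$ to $S_2$ is a globally generated bundle of rank two, so $s$
vanishes on a subset of $S_2$ of dimension at most $n-5$. At any other point
of $S_2$, after changing the local presentation by a congruence, we may
assume that $\cL$ is the cokernel of
$$
\begin{pmatrix}x&y\\ y&z\end{pmatrix}
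$$
and that $s$ is its first generator. Then $\cL/\cO s\cong\cO/(y,z)$. So $Y$
agrees with the smooth variety $y=z=0$ on $S_1$. Both are unmixed of
codimension two and $S\setminus S_1$ has codimension at least three, so they
agree near the given point. The sets $S_j$ with $j\geq 3$ have dimension at
most $n-6$. Thus the singular locus of $Y$ has dimension at most $n-5$, and
$Y$ is normal by Serre's criterion. Finally
$H^1(\cI_Y)\cong H^1(\cN(-h))=0$ for $h\gg 0$, so $Y$ is connected, and
hence integral.
\end{proof}

\begin{thm}\label{main}
Let $X\subset\PP^n$ be a subscheme with $\cN$-type resolution
$0\to\cD\to\cN\to\cI_X(h)\to 0$. The following are equivalent:
\begin{enumerate}
\item the liaison class of $X$ contains a self-linked subscheme;
\item $\cN$ has a trace;
\item $\cN$ is the quotient of a split symplectic bundle by a Lagrangian
subbundle;
\item the even liaison class of $X$ contains a normal integral self-linked
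subscheme, which is smooth if $n\leq 4$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Then the even liaison class of $X$ contains a self-linked
subscheme, whose bundle has a trace by Proposition \ref{necessary} and is
stably equivalent to $\cN$ by Rao's theorem. This gives (2), which is
equivalent to (3) by Lemma \ref{extension}. If (2) holds, the subschemes of
Proposition \ref{construct} are evenly linked to $X$ by Rao's theorem, which
gives (4). Clearly (4) implies (1).
\end{proof}

\begin{example}\label{hyperbolic}
Let $\cN$ be any bundle with $H^{n-1}_*(\cN)=0$. Choose a split bundle $\cB$
and a map $\cB\to\cN$ which is surjective on $H^0_*$, and let $\cE$ be its
kernel. Then $H^1_*(\cE)=0$, and $\cN^*(c)\oplus\cE$ is Lagrangian in
$\HH_c(\cB)$ with quotient $\cE^*(c)\oplus\cN$. This is the bundle version
of the liaison addition of a subscheme and its link \cite{Sch}. Taking $n=4$
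and $\cN$ not split, we obtain in every characteristic smooth connected
surfaces in $\PP^4$ which are set-theoretic complete intersections and are
not arithmetically Cohen-Macaulay.
\end{example}

\begin{example}\label{forms}
Let $n=2m-1$ and $\cN=\Omega^{m-1}(m)$. The only intermediate cohomology of
$\cN$ is $H^{m-1}_*(\cN)$, which has dimension one. A trace would induce on
it a perfect $(-1)^{m-1}$-symmetric pairing, and this is impossible if $m$
is even and $\chr k\neq 2$. In all other cases the wedge product on
$\bigwedge^m k^{2m}$ is alternating, and the first term of
$$
0\to\Omega^m(m)\to\textstyle\bigwedge^m k^{2m}\otimes\cO\to
\Omega^{m-1}(m)\to 0
$$
is Lagrangian (the case $m=3$ is used in \cite{EPW}). So the class of $\cN$
contains a self-linked subscheme if and only if $n\equiv 1\pmod 4$ or
$\chr k=2$.
\end{example}

\section{Curves}

In this section $n=3$, and subschemes are called curves. Rao's theorem
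takes the form that $C\mapsto M_C=H^1_*(\cI_C)$ is a bijection from even
liaison classes to graded $R$-modules of finite length, up to isomorphism
and shift \cite{R1}. We translate the existence of a trace into a condition
on this module.

A {\it pairing of degree $e$} on a graded $R$-module $M$ of finite length is
a $k$-bilinear form $\langle\ ,\ \rangle$ on $M$ such that
$\langle M_i,M_j\rangle=0$ for $i+j\neq e$ and
$\langle ra,b\rangle=\langle a,rb\rangle$ for all $r\in R$. Equivalently, it
is a linear form on $(M\otimes_R M)_e$. It is {\it skew-symmetric} if
$\langle a,b\rangle=-\langle b,a\rangle$. In characteristic two this means
symmetric; we do not require $\langle a,a\rangle=0$.

Sheafifying a graded free presentation of $M$ gives an exact sequence
\begin{equation}\label{presentation}
0\to\cN\to\cF_1\to\cF_0\to 0
\end{equation}
with $\cF_0$ and $\cF_1$ split. Here $\cN$ is a bundle with
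$H^1_*(\cN)=M$ and $H^2_*(\cN)=0$.

\begin{lemma}\label{square}
The kernel of the product map $M\otimes_R M\to H^2_*(S^2\cN)$ is spanned by
the elements $a\otimes b+b\otimes a$.
\end{lemma}

\begin{proof}
Tensoring (\ref{presentation}) with $\cN$ and using $H^2_*(\cN)=0$, we get
an exact sequence
$$
H^0_*(\cF_1)\otimes_R M\to H^0_*(\cF_0)\otimes_R M\to
H^2_*(\cN\otimes\cN)\to 0.
$$
Since connecting maps are compatible with cup products, the cup product
identifies $M\otimes_R M$ with $H^2_*(\cN\otimes\cN)$. The involution $\tau$
which exchanges the factors of $\cN\otimes\cN$ acts on this module by
$a\otimes b\mapsto -b\otimes a$, because $a$ and $b$ have cohomological
degree one.

Next, $H^2_*(\cN\otimes\cN)\to H^2_*(\bigwedge^2\cN)$ is surjective. Indeed,
the tensor square of the complex $\cF_1\to\cF_0$ maps onto the degree two
part of its Koszul complex, which gives a morphism from the first to the
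second of the sequences
\begin{gather*}
0\to\cN\otimes\cN\to\cF_1\otimes\cF_1\to
(\cF_0\otimes\cF_1)\oplus(\cF_1\otimes\cF_0)\to\cF_0\otimes\cF_0\to 0,\\
0\to\textstyle\bigwedge^2\cN\to\bigwedge^2\cF_1\to\cF_0\otimes\cF_1\to
S^2\cF_0\to 0.
\end{gather*}
Both are exact in every characteristic, as one sees by splitting
(\ref{presentation}) locally. In each sequence the last three bundles are
split, so $H^2_*$ of the first bundle is the cokernel of the last map on
$H^0_*$. The surjectivity now follows from that of
$H^0_*(\cF_0\otimes\cF_0)\to H^0_*(S^2\cF_0)$.

Finally, consider the exact sequence
$$
0\to\textstyle\bigwedge^2\cN\to\cN\otimes\cN\to S^2\cN\to 0.
$$
The composite $\cN\otimes\cN\to\bigwedge^2\cN\to\cN\otimes\cN$ is $1-\tau$.
By the previous paragraph, the kernel of
$H^2_*(\cN\otimes\cN)\to H^2_*(S^2\cN)$ is the image of $1-\tau$, as
claimed.
\end{proof}

\begin{thm}\label{curves}
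Let $M$ be a graded $R$-module of finite length. The following are
equivalent:
\begin{enumerate}
\item the liaison class determined by $M$ contains a self-linked curve;
\item $M$ has a perfect skew-symmetric pairing;
\item there is an integral surface $S\subset\PP^3$, with at most ordinary
nodes, which contains for every $h\gg 0$ a smooth connected self-linked
curve $C$ such that $M_C\cong M(-h)$ and $2C$ is the complete intersection
of $S$ with another surface.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cN$ be as in (\ref{presentation}); it represents the even liaison
class of $M$. If (1) holds, then $\cN$ has a trace $\lambda$ by Theorem
\ref{main}. The pairing $\langle a,b\rangle=\lambda(a\cdot b)$ on $M$ is
perfect by definition, and it is skew-symmetric by Lemma \ref{square}.

Conversely, a skew-symmetric pairing of degree $e$ is a linear form on
$(M\otimes_R M)_e$ which vanishes on the elements $a\otimes b+b\otimes a$.
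By Lemma \ref{square} it defines a linear form on a subspace of
$H^2((S^2\cN)(e))$. If the pairing is perfect, any extension of this form to
the whole space is a trace. Proposition \ref{construct} then gives (3), and
(3) implies (1).
\end{proof}

\begin{remark}
Let $S\subset\PP^3$ be a nodal surface and $\cL$ a reflexive sheaf of rank
one on $S$ whose reflexive square is some $\cO_S(j)$. These are the sheaves
associated with even and weakly even sets of nodes \cite{Cat,CC}. For
$l\gg 0$, the divisor $C$ of a nonzero section of $\cL(l)$ is self-linked,
as in the proof of Proposition \ref{construct}, and $M_C$ is a shift of
$H^1_*(\cL)$. So Theorem \ref{curves} also says that the modules
$H^1_*(\cL)$ which arise in this way are exactly those with a perfect
skew-symmetric pairing.
\end{remark}

If $M\neq 0$, the degree of a perfect pairing on $M$ must be the sum $e$ of
the least and greatest degrees in which $M$ is nonzero. For a graded module
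$N$ of finite length, write $N^D$ for its $k$-dual, graded by
$(N^D)_j=(N_{e-j})^*$.

\begin{corollary}\label{summands}
Assume $\chr k\neq 2$ and $M\neq 0$. The liaison class of $M$ contains a
self-linked curve if and only if
\begin{enumerate}
\item $M\cong M^D$; and
\item every indecomposable graded summand of $M$ which has a perfect
symmetric pairing of degree $e$ occurs in $M$ with even multiplicity.
\end{enumerate}
\end{corollary}

\begin{proof}
All homomorphisms in this proof have degree zero, and all pairings have
degree $e$. If $N$ is indecomposable, each endomorphism $u$ of $N$ has a
single eigenvalue $\rho(u)$, and $\rho$ is the residue map of the local ring
$\Hom(N,N)$. So if $N\cong N^D$, the pairings on $N$ which are not perfect
form a hyperplane in the space of all pairings. Every pairing is the sum of
a symmetric and a skew-symmetric one, hence $N$ has a perfect pairing of at
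least one of these two kinds.

Suppose that (1) and (2) hold. By the Krull-Schmidt theorem, $M$ is a direct
sum of modules of the form $N\oplus N^D$ and of indecomposable modules with
a perfect skew-symmetric pairing. On $N\oplus N^D$ we have the perfect
skew-symmetric pairing $((a,\phi),(b,\psi))\mapsto\phi(b)-\psi(a)$. Thus
Theorem \ref{curves} applies.

Conversely, suppose that $M$ has a perfect skew-symmetric pairing. Then (1)
is clear. Let $N$ be indecomposable with a perfect symmetric pairing
$\sigma$. For $\psi\in\Hom(N,M)$ define $\psi^\dagger\in\Hom(M,N)$ by
$\sigma(\psi^\dagger a,y)=\langle a,\psi y\rangle$. The map
$\psi\mapsto\psi^\dagger$ is bijective, so the bilinear form
$$
(\phi,\psi)\mapsto\rho(\psi^\dagger\phi)
$$
on $\Hom(N,M)$ has the same rank as the form
$(\phi,\chi)\mapsto\rho(\chi\phi)$ on $\Hom(N,M)\times\Hom(M,N)$. This rank
is the multiplicity of $N$ in $M$, because no automorphism of $N$ factors
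through an indecomposable module which is not isomorphic to $N$. On the
other hand, the adjoint of $\psi^\dagger\phi$ with respect to $\sigma$ is
$-\phi^\dagger\psi$, and adjoint maps have the same eigenvalues. So the form
is skew-symmetric, and its rank is even.
\end{proof}

\begin{example}\label{buchsbaum}
Suppose that $M$ is annihilated by the linear forms, so that its curves are
arithmetically Buchsbaum. Let $(m_1,\dots,m_t)$ be the dimensions of its
consecutive graded pieces, with $m_1m_t\neq 0$. The class contains a
self-linked curve if and only if $m_i=m_{t+1-i}$ for all $i$ and, in case
$\chr k\neq 2$, the sum of the $m_i$ is even. For the class of two skew
lines we have $t=m_1=1$. It contains no self-linked curve if
$\chr k\neq 2$, while in characteristic two it contains smooth connected
ones.
\end{example}

\begin{example}
Let $M=R/J\neq 0$ be cyclic. Every pairing on $M$ satisfies
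$\langle a,b\rangle=\langle 1,ab\rangle$ and is therefore symmetric, and a
perfect one exists exactly when $R/J$ is Gorenstein. So the class contains a
self-linked curve if and only if $\chr k=2$ and $R/J$ is Gorenstein. The Rao
modules of double lines of negative genus are shifts of complete
intersections $R/J$, so Migliore's obstruction for these curves \cite{M1}
holds throughout their liaison classes.

The module $k[x,y,z,w]/(x,y,z^2,w^2)$ is self-dual with Hilbert function
$(1,2,1)$. If $\chr k\neq 2$, its class contains no self-linked curve,
whereas the Buchsbaum class of type $(1,2,1)$ does. Hence the answer is not
determined by self-duality and the Hilbert function.
\end{example}

\begin{example}
Let $M=M_0\oplus M_1$ with $\dim M_0=\dim M_1=r>0$, so that the module
structure is given by an $r\times r$ matrix $A$ of linear forms. A perfect
skew-symmetric pairing amounts to a perfect bilinear form on
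$M_1\times M_0$ such that
$\langle\ell a,b\rangle=-\langle\ell b,a\rangle$ for all linear forms $\ell$
and all $a,b\in M_0$. Thus the class contains a self-linked curve if and
only if $A$ is skew-symmetric in suitable bases of $M_0$ and $M_1$. For
instance, take
$$
A=\begin{pmatrix}0&z&-y\\ -z&0&x\\ y&-x&0\end{pmatrix}.
$$
Here $M$ is generated by $M_0$, and the multiples of any nonzero element of
$M_0$ span a plane in the three-dimensional space $M_1$. It follows that $M$
is indecomposable. The smooth self-linked curves in this class therefore do
not arise from the construction of Example \ref{hyperbolic}.
\end{example}

\end{document}
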